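\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\glp}{\ensuremath{\mathsf{GLP}}}
\newcommand{\zfc}{\ensuremath{\mathrm{ZFC}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Rank sequences in transfinite provability logic:\\
topological completeness for arbitrarily many modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study topological models of the provability logics $\glp_\Lambda$, which have one modality for each ordinal below $\Lambda$. These logics were known to be topologically complete for countable $\Lambda$, and the uncountable case was open. We prove in \zfc\ that every $\glp_\Lambda$ is complete for a single space on the ordinal $e^{1+\Lambda}1$. In fact, every Beklemishev--Gabelaia polytopology of sufficient height will do. The formulas satisfiable at a point of such a space are determined by the sequence of ranks of that point, which is the Omega sequence of a worm.
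\end{abstract}

\section{Introduction}

This paper concerns the topological semantics of the polymodal provability logics $\glp_\Lambda$. A model carries one scattered topology for each $\xi<\Lambda$, and $\la\xi\ra$ is read as the derived set operator of the $\xi$-th topology. Our main goal is to show that $\glp_\Lambda$ is complete for this semantics, whatever the size of $\Lambda$.

Our point of departure is an idea of Fern\'andez-Duque and Joosten \cite{FJ}. They attach to each worm the whole sequence of its ranks, one for every modality. This \emph{Omega sequence} changes value only finitely often. It obeys one local rule at successor coordinates and another at limit coordinates, and the two rules combine into a global description by hyperlogarithms.

We apply this idea to the points of a space, in two ways. First, the Cantor--Bendixson ranks of a point form an Omega sequence. Second, given finitely many sets, we attach to each point a sequence of finite lists. The $\xi$-th list ranks those sets which fail to accumulate at the point in the $\xi$-th topology. This sequence also changes only finitely often, so that limit coordinates cause no difficulty, whatever their cofinality. The lists then play the role that the order of proofs plays in Solovay's arithmetical completeness theorem.

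\subsection{Background}

The logic $\glp_\omega$ is due to Japaridze, and its transfinite extensions to Beklemishev \cite{BVeblen}. With two or more modalities these logics are Kripke incomplete, which has led to an extensive study of their topological models; see \cite{BGsurvey}.

Beklemishev, Bezhanishvili and Icard \cite{BBI} proved topological completeness for two modalities. Beklemishev and Gabelaia \cite{BG} proved it for $\glp_\omega$, by alternately adding derived sets to a topology and passing to a suitable maximal extension. Fern\'andez-Duque \cite{FD} continued their construction into the transfinite and proved completeness for countable $\Lambda$. For uncountable $\Lambda$ he obtained completeness for structures in which the valuations are restricted.

Aguilera \cite{Ag} showed that every consistent formula can be satisfied using Icard topologies for the finitely many modalities that occur in it. Adding the intermediate Icard topologies does not give a model of the logic. He records as an open problem whether transfinite \glp\ is complete for a single space with a topology for each modality.

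The canonical topologies on the ordinals \cite{Bagaria,Golshani} cannot settle this problem in \zfc, since it is consistent that they are discrete from the third one on. Strong completeness has been studied for countably many modalities by Shamkanov \cite{Sham}, and by Aguilera and Stepanov \cite{AS}.

We answer the problem positively. The notions in the following statement are defined in Sections \ref{sec:worms} and \ref{sec:ranks}.

\begin{theorem}\label{thm:main}
Let $\Lambda>0$ be any ordinal and let $\la\tau_\xi\ra$ be any Beklemishev--Gabelaia polytopology over a base $X$.
\begin{enumerate}
\item $\glp_\Lambda$ is sound for this space, and it is complete for it if and only if $\hgt(X)\geq e^{1+\Lambda}1$.
\item Let $x$ have $\tau_0$-rank $r$, and let $W_r$ be a worm of order type $r$. A formula $\phi$ is satisfiable at $x$ if and only if $\phi\wedge W_r\wedge[0]\neg W_r$ is consistent.
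\end{enumerate}
In particular, $\glp_\Lambda$ is complete for a single space on the ordinal $e^{1+\Lambda}1$, whose topologies refine the order topology.
\end{theorem}

In \cite{BG,FD} the maximal extensions are chosen to suit the formulas that are to be satisfied. Here they are arbitrary. To our knowledge this, like the second item, is new even for $\Lambda=\omega$.

\subsection{The logics $\glp_\Lambda$ and their spaces}

\begin{defi}
The logic $\glp_\Lambda$ has a modality $[\xi]$ for each $\xi<\Lambda$. Its rules are modus ponens and necessitation. Its axioms are the tautologies and, for $\xi<\Lambda$ and $\eta<\xi$,
\[
\begin{array}{ll}
[\xi](\phi\to\psi)\to([\xi]\phi\to[\xi]\psi),\qquad & [\xi]([\xi]\phi\to\phi)\to[\xi]\phi,\\
{}[\eta]\phi\to[\xi]\phi, & \la\eta\ra\phi\to[\xi]\la\eta\ra\phi.
\end{array}
\]
Here $\la\xi\ra$ abbreviates $\neg[\xi]\neg$. We write \glp\ for the logic with a modality for every ordinal.
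\end{defi}

Replacing $[\xi]\psi$ by $\top$ for all $\xi\geq\Lambda$ turns \glp-proofs into $\glp_\Lambda$-proofs. So \glp\ is conservative over $\glp_\Lambda$, and we may speak of consistency without mentioning $\Lambda$.

A space is \emph{scattered} if each non-empty subspace has an isolated point. The set of limit points of $A$ is denoted by $dA$.

\begin{defi}
A \glp\emph{-space} is a set $X$ with scattered topologies $\tau_\xi$ such that, whenever $\eta<\xi$, we have $\tau_\eta\subseteq\tau_\xi$ and $d_\eta A\in\tau_\xi$ for all $A\subseteq X$. Here $d_\eta$ is the derived set operator of $\tau_\eta$.
\end{defi}

A valuation assigns arbitrary subsets of $X$ to the variables, and $\la\xi\ra$ is interpreted by $d_\xi$. The theorems of \glp\ are valid in every \glp-space \cite{BBI,FD}. A formula is \emph{satisfiable at $x$} if some valuation makes it true at $x$.

\subsection{Plan of the paper}

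Section \ref{sec:worms} collects the facts about Omega sequences that we need. In Section \ref{sec:ranks} we introduce our spaces and identify the rank sequences of their points with Omega sequences.

Section \ref{sec:lists} contains the main construction, that of the lists. It is local in nature, with separate rules for limit and successor coordinates. In Section \ref{sec:global} we use the lists to label a whole space by the nodes of a finite model.

In Section \ref{sec:completeness} we prove Theorem \ref{thm:main} and determine the logic of each of our spaces. Finally, Section \ref{sec:revisited} treats the class-size logic and strong completeness.

\subsection{Notation}

We write $-\eta+\xi$ for the unique $\delta$ with $\eta+\delta=\xi$. Limit ordinals are non-zero. A \emph{list} is a finite sequence, and $s\sqsubseteq t$ means that $s$ is an initial segment of $t$. A \emph{punctured neighborhood} of $x$ is a neighborhood with $x$ removed. We work in \zfc, except in Corollary \ref{cor:class}.

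\section{Worms and Omega sequences}\label{sec:worms}

In this section we state the results of \cite{FJ,FJhyper} on which we rely.

\subsection{Hyperexponentials and hyperlogarithms}

The end logarithm is given by $\ell0=0$ and $\ell(\gamma+\omega^\beta)=\beta$. The hyperexponentials $e^\xi$ and the hyperlogarithms $\ell^\xi$ are transfinite iterates of exponentiation and of $\ell$. We only need the following properties.

\begin{lemma}[\cite{FJ,FJhyper}]\label{lem:hyper}\
\begin{enumerate}
\item Each $e^\xi$ is a normal function with $e^\xi0=0$. The function $e^0$ is the identity, $e^1\alpha=\omega^\alpha$ for $\alpha>0$, and $e^{\xi+\zeta}=e^\xi e^\zeta$. If $\lambda$ is an additively indecomposable limit, then $e^\lambda1=\sup_{\eta<\lambda}e^\eta1$.
\item The function $\ell^0$ is the identity, $\ell^1=\ell$, and $\ell^{\xi+\zeta}=\ell^\zeta\ell^\xi$.
\item\label{adjoint} We have $\ell^\xi e^\xi\beta=\beta$, and $\alpha<e^\xi\beta$ implies $\ell^\xi\alpha<\beta$.
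\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sup}
For $\Lambda>0$, the ordinals $e^{1+\mu}k$ with $\mu<\Lambda$ and $k<\omega$ are smaller than $e^{1+\Lambda}1$ and cofinal in it.
\end{lemma}

\begin{proof}
We have $e^{1+\mu}k<e^{1+\mu}\omega=e^{1+\mu+1}1\leq e^{1+\Lambda}1$. If $\Lambda=\mu+1$, cofinality follows from the continuity of $e^{1+\mu}$. Otherwise write $\Lambda=\Lambda'+\lambda$, with $\lambda$ an additively indecomposable limit. Then
\[
e^{1+\Lambda}1=e^{1+\Lambda'}\Big(\sup_{\eta<\lambda}e^\eta1\Big)=\sup_{\eta<\lambda}e^{1+\Lambda'+\eta}1.\qedhere
\]
\end{proof}

\subsection{Omega sequences}

A \emph{worm} is a formula $\la\xi_1\ra\cdots\la\xi_n\ra\top$. For worms $A,B$ put $B<_\xi A$ if $\glp\vdash A\to\la\xi\ra B$. This relation is well-founded \cite{FJ}, so we may define
\[
\Omega_\xi(A)=\sup\{\Omega_\xi(B)+1: B<_\xi A\}.
\]
The ordinal $o(A)=\Omega_0(A)$ is the \emph{order type} of $A$. The \emph{head} $h_\xi(A)$ is the worm formed by the longest initial string of modalities $\geq\xi$ in $A$. The \emph{remainder} $r_\xi(A)$ is the worm that is left when this string is deleted.

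\begin{theorem}[\cite{FJ}]\label{thm:FJ}\
\begin{enumerate}
\item\label{iso} The map $o$ is an isomorphism from the worms, taken modulo provable equivalence and ordered by $<_0$, onto the ordinals.
\item\label{heads} $\glp\vdash A\leftrightarrow h_\xi(A)\wedge r_\xi(A)$, and $\Omega_\xi(A)=\Omega_\xi(h_\xi(A))$.
\item\label{shift} If all modalities of $A$ are at least $\xi$, then $\Omega_\eta(A)=e^{-\eta+\xi}\Omega_\xi(A)$ for $\eta\leq\xi$.
\item\label{limit} If $\lambda$ is a limit, then $\Omega_\eta(A)=e^{-\eta+\lambda}\Omega_\lambda(A)$ for all sufficiently large $\eta<\lambda$.
\item\label{exact} $\Omega_\xi(A)=\ell^\xi o(A)$.
\end{enumerate}
\end{theorem}

Item \ref{shift} combines the identities $\Omega_\eta(A)=o(\eta{\downarrow}A)$ and $o(\delta{\uparrow}B)=e^\delta o(B)$ of \cite{FJ}, where the arrows shift all modalities down or up.

For each ordinal $r$ let $W_r$ be a worm with $o(W_r)=r$. Applying Items \ref{limit} and \ref{exact} to $W_r$ we find that, for every limit $\lambda$,
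\begin{equation}\label{eq:limit}
\ell^\eta r=e^{-\eta+\lambda}\ell^\lambda r\quad\text{for all sufficiently large }\eta<\lambda.
\end{equation}

\section{Rank sequences of points}\label{sec:ranks}

In this section we define our spaces and compute their ranks. The construction and the rank computation go back to \cite{BG,FD}, and the evaluation of worms parallels that in the models of \cite{FJmodels}. We give the proofs that involve transfinite coordinates.

\subsection{Limit-maximal topologies}

The Cantor--Bendixson rank $\rho$ of a scattered space is the unique ordinal-valued function with the following properties:
\begin{itemize}
\item[(R1)] each $x$ has a punctured neighborhood on which $\rho<\rho(x)$;
\item[(R2)] each neighborhood of $x$ contains points of every rank below $\rho(x)$.
\end{itemize}
We recall that in a scattered space the sets $dA$ are closed, the sets $\{\rho<\beta\}$ are open, and $\{\rho>\beta\}=d\{\rho\geq\beta\}$.

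A topology $\sigma\supseteq\tau$ is a \emph{limit extension} of the scattered topology $\tau$ if it has the same rank function, and the same neighborhoods at all points whose rank is not a limit. We call $\tau$ \emph{limit-maximal} if it has no proper limit extension. By $\tau^+$ we denote the topology generated by $\tau$ and all sets $dA$.

\begin{lemma}[{\cite[Sections 4 and 5]{BG}}]\label{lem:BG}
Every scattered topology has a limit-maximal limit extension. If $\tau$ is limit-maximal with rank function $\rho$, then the following hold.
\begin{enumerate}
\item\label{dichotomy} Let $\rho(x)$ be a limit and let $V\subseteq\{\rho<\rho(x)\}$ be open. Then either $V\cup\{x\}$ is open, or there are a neighborhood $U$ of $x$ and $\beta<\rho(x)$ with $U\cap V\subseteq\{\rho<\beta\}$.
\item\label{plus} The topology $\tau^+$ is generated by $\tau$ and the sets $\{\rho>\beta\}$, and its rank function is $\ell\circ\rho$.
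\end{enumerate}
\end{lemma}

\begin{cor}\label{cor:prime}
Let $x$ have limit rank in a limit-maximal space. If finitely many open sets cover a punctured neighborhood of $x$, then one of them contains a punctured neighborhood of $x$.
\end{cor}

\begin{proof}
Intersect the sets with $\{\rho<\rho(x)\}$. If the second alternative of Lemma \ref{lem:BG}.\ref{dichotomy} held for each of them, the ranks in some punctured neighborhood of $x$ would be bounded below $\rho(x)$. This contradicts (R2).
\end{proof}

\begin{defi}
A \emph{base} is a non-empty limit-maximal scattered space $(X,\tau_{-1})$. We write $h$ or $\rho_{-1}$ for its rank function, and $\hgt(X)$ for the least ordinal that is not a value of $h$.

A \emph{Beklemishev--Gabelaia polytopology}, or \emph{BG-polytopology}, over $X$ is a sequence $\la\tau_\xi\ra_{\xi\geq0}$ in which each $\tau_\xi$ is a limit-maximal limit extension of $\tau_\xi^-$. Here $\tau^-_{\eta+1}=\tau_\eta^+$ for $\eta\geq-1$, and for limit $\lambda$ the topology $\tau_\lambda^-$ is generated by $\bigcup_{\eta<\lambda}\tau_\eta$. The rank function of $\tau_\xi$ is denoted by $\rho_\xi$.
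\end{defi}

The topology $\tau_{-1}$ is auxiliary and interprets no modality. Clearly every BG-polytopology is a \glp-space.

The main example of a base is an ordinal $\Theta>0$ whose open sets are its initial segments. Here $h(\alpha)=\alpha$, and by (R2) there is no proper extension with the same ranks. In this example $\hgt(\Theta)=\Theta$, and $\tau_0^-$ is the order topology.

\subsection{Computing the ranks}

\begin{theorem}\label{thm:ranks}
In every BG-polytopology, $\rho_\xi=\ell^\xi\circ\rho_0=\ell^{1+\xi}\circ h$.
\end{theorem}

\begin{proof}
We use induction on $\xi$, noting that $\tau_\xi$ and $\tau_\xi^-$ have the same ranks. The case $\xi=0$ and the successor case follow from Lemma \ref{lem:BG}.\ref{plus}.

Let $\lambda$ be a limit and put $g=\ell^\lambda\circ\rho_0$. We check (R1) and (R2) for $g$ and $\tau_\lambda^-$. Fix $x$. By \eqref{eq:limit}, for all sufficiently large $\eta<\lambda$ we have
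\[
\rho_\eta(x)=e^\delta g(x),\qquad\text{where }\delta=-\eta+\lambda.
\]
Moreover $g=\ell^\delta\circ\rho_\eta$. On some punctured $\tau_\eta$-neighborhood of $x$ we have $\rho_\eta<e^\delta g(x)$, whence $g<g(x)$ by Lemma \ref{lem:hyper}.\ref{adjoint}. This gives (R1).

Every $\tau_\lambda^-$-neighborhood of $x$ is a $\tau_\eta$-neighborhood for all large $\eta<\lambda$. If $\beta<g(x)$, it therefore contains a point $y$ with $\rho_\eta(y)=e^\delta\beta$. Then $g(y)=\beta$, which gives (R2).
\end{proof}

In particular $\tau_\xi$ is discrete once $e^{1+\xi}1\geq\hgt(X)$, so the construction involves only a set of choices. By Lemma \ref{lem:BG}, BG-polytopologies thus exist over every base.

From here until the end of Section \ref{sec:completeness} we fix a BG-polytopology over a base $X$. We say that a property holds \emph{$\xi$-near $x$} if it holds throughout some punctured $\tau_\xi$-neighborhood of $x$. Two observations will be used often. First, $h(y)<h(x)$ for $y$ $\xi$-near $x$. Second, if $-1\leq\eta<\xi$ then $d_\eta B$ is both open and closed in $\tau_\xi$. Hence, for every $B\subseteq X$,
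\begin{equation}\label{eq:constant}
y\in d_\eta B\iff x\in d_\eta B\qquad\text{for $y$ $\xi$-near $x$.}
\end{equation}

\subsection{Worms at a point}

\begin{lemma}\label{lem:worms}
A worm $A$ is true at $x$ if and only if $\Omega_\xi(A)\leq\rho_\xi(x)$ for all $\xi\geq0$.
\end{lemma}

\begin{proof}
For the forward direction we fix $\xi$ and use induction on $\Omega_\xi(A)$. If $A$ is true at $x$ and $B<_\xi A$, then $x$ is a $\tau_\xi$-limit of points satisfying $B$. These have rank at least $\Omega_\xi(B)$, so $\rho_\xi(x)>\Omega_\xi(B)$.

For the converse we use induction on the length of $A$. Let $A=\la\xi\ra B$, and put $H=h_\xi(B)$ and $R=r_\xi(B)$. Either $R=\top$ or $R$ begins with a modality below $\xi$. So $R$ defines a $\tau_\xi$-open set, and $\glp\vdash A\to R$. The latter gives $\Omega_\eta(R)\leq\Omega_\eta(A)$ for all $\eta$, so $R$ is true at $x$ by the induction hypothesis.

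Since $\Omega_\xi(H)=\Omega_\xi(B)<\Omega_\xi(A)\leq\rho_\xi(x)$, each punctured $\tau_\xi$-neighborhood of $x$ contains a point $y$ which satisfies $R$ and has $\rho_\xi(y)=\Omega_\xi(H)$. For $\eta\geq\xi$, Theorems \ref{thm:ranks} and \ref{thm:FJ}.\ref{exact} give
\[
\rho_\eta(y)=\ell^{-\xi+\eta}\Omega_\xi(H)=\Omega_\eta(H).
\]
For $\eta<\xi$, Lemma \ref{lem:hyper}.\ref{adjoint} and Theorem \ref{thm:FJ}.\ref{shift} give
\[
\rho_\eta(y)\geq e^{-\eta+\xi}\rho_\xi(y)=\Omega_\eta(H).
\]
By the induction hypothesis $y$ satisfies $H$, and hence $B$. Thus $A$ is true at $x$.
\end{proof}

\begin{cor}\label{cor:atom}
If $\rho_0(x)=r$, then $W_r\wedge[0]\neg W_r$ is true at $x$. If $\rho_0(x)<r$, then $W_r$ is false at $x$.
\end{cor}

\begin{proof}
If $\rho_0(x)=r$, then $\rho_\xi(x)=\ell^\xi r=\Omega_\xi(W_r)$ for all $\xi$, whereas $\Omega_0(\la0\ra W_r)>r$. Both claims now follow from Lemma \ref{lem:worms}.
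\end{proof}

\section{Ordering the null sets}\label{sec:lists}

Let $T$ be a finite set with a fixed linear order, and let $\la A_v\ra_{v\in T}$ be a family of subsets of $X$. We say that $v$ is \emph{$\xi$-null at $x$} if $x\notin d_\xi A_v$. Since $d_\xi A_v$ is closed, an index that is $\xi$-null at $x$ is also $\xi$-null $\xi$-near $x$. In this section we order the null indices in such a way that their order also persists near $x$.

\begin{theorem}\label{thm:lists}
To every such family one can assign lists $\pi_\xi(x)$, for $\xi\geq0$ and $x\in X$, with the following properties.
\begin{itemize}
\item[\rm(P1)] $\pi_\xi(x)$ enumerates, without repetition, the indices that are $\xi$-null at $x$.
\item[\rm(P2)] $\pi_\eta(x)\sqsubseteq\pi_\xi(x)$ for $\eta<\xi$.
\item[\rm(P3)] $\pi_\xi(x)\sqsubseteq\pi_\xi(y)$ for $y$ $\xi$-near $x$.
\item[\rm(P4)] $\pi_\xi(x)$ depends only on the sets $A_v\cap\{h<h(x)\}$.
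\end{itemize}
\end{theorem}

The proof takes up the rest of the section. We define the lists and verify their properties by recursion on $\xi$ and, for fixed $\xi$, on $h(x)$. We let $\pi_{-1}(x)$ be the empty list.

Once (P1) and (P3) hold at the coordinate $\eta$, they combine with \eqref{eq:constant} to give, for all $\xi>\eta$,
\begin{equation}\label{eq:equal}
\pi_\eta(y)=\pi_\eta(x)\qquad\text{for $y$ $\xi$-near $x$.}
\end{equation}
Indeed, one list extends the other and they have the same entries. For $\eta=-1$ the equation is trivial.

There are three cases. In each of them, the definition refers only to earlier lists at $x$, to lists at points $y$ with $h(y)<h(x)$, and to whether $x$ lies in certain derived sets. Whether $x\in d_\eta B$ depends only on $B\cap\{h<h(x)\}$. So (P4) will be immediate.

\subsection{Points of limit rank}\label{sub:limitrank}

Suppose that $\rho_\xi(x)$ is a limit. We let $\pi_\xi(x)$ be the longest list $t$ such that
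\[
t\sqsubseteq\pi_\xi(y)\qquad\text{for $y$ $\xi$-near $x$.}
\]
Since $x$ is not isolated, the lists $t$ with this property are pairwise comparable and have no repetitions. So $\pi_\xi(x)$ is well defined, and it satisfies (P3). For $\eta<\xi$ we have $\pi_\eta(x)\sqsubseteq\pi_\eta(y)\sqsubseteq\pi_\xi(y)$ for $y$ $\xi$-near $x$, which gives (P2).

It remains to check (P1). Suppose that $v$ occurs in $\pi_\xi(x)$. Then $v$ is $\xi$-null $\xi$-near $x$, and hence also $(\xi+1)$-near $x$. The point $x$ is not $\tau_{\xi+1}$-isolated, because $\rho_{\xi+1}(x)=\ell\rho_\xi(x)>0$. By \eqref{eq:constant}, $v$ is $\xi$-null at $x$.

Conversely, suppose that $v$ is $\xi$-null at $x$. Then $v$ occurs in $\pi_\xi(y)$ for $y$ $\xi$-near $x$. So a punctured $\tau_\xi$-neighborhood of $x$ is covered by the sets
\[
O_t=\{y: h(y)<h(x)\text{ and }t\sqsubseteq\pi_\xi(y)\},
\]
where $t$ ranges over the finitely many lists without repetition that end in $v$. These sets are $\tau_\xi$-open, by (P3) for the points below $x$. By Corollary \ref{cor:prime}, some $O_t$ contains a punctured neighborhood of $x$. Then $t\sqsubseteq\pi_\xi(x)$, so $v$ occurs in $\pi_\xi(x)$.

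\subsection{Limit coordinates}

In the two remaining cases $\rho_\xi(x)$ is not a limit. Thus $x$ has the same neighborhoods in $\tau_\xi$ as in $\tau_\xi^-$.

Suppose first that $\xi$ is a limit. By (P1) and (P2), the lists $\pi_\eta(x)$ for $\eta<\xi$ are increasing and of bounded length. We let $\pi_\xi(x)$ be their eventual value, so that (P2) holds.

The union of the earlier topologies is a basis for $\tau_\xi^-$. So an index is $\xi$-null at $x$ exactly when it is $\eta$-null at $x$ for some $\eta<\xi$. This gives (P1).

For (P3), choose $\eta<\xi$ with $\pi_\xi(x)=\pi_\eta(x)$. For $y$ $\eta$-near $x$ we have
\[
\pi_\xi(x)=\pi_\eta(x)\sqsubseteq\pi_\eta(y)\sqsubseteq\pi_\xi(y).
\]
Note that the cofinality of $\xi$ has played no role.

\subsection{Successor coordinates}

Suppose now that $\xi=\eta+1$, where $\eta\geq-1$. We would like to order the new null indices $v$ by the least bound on the $\eta$-ranks of the points of $A_v$ close to $x$. However, such a bound need not be locally constant. We therefore round it up, using a variant of the Cantor normal form approximations of \cite{FJ}.

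\begin{defi}
Let $r=\omega^{a_1}+\dots+\omega^{a_k}$ with $k\geq1$ and $a_1\geq\dots\geq a_k$, and let $s_i$ be the sum of the first $i$ terms. The set $C(r)$ consists of $s_0=0,s_1,\dots,s_{k-1}$ and, in case $a_k=b+1$, of all the ordinals $s_{k-1}+\omega^b\cdot j$ with $j<\omega$. We put $C(0)=\varnothing$.
\end{defi}

\begin{lemma}\label{lem:ladder}
Let $\ell r=b+1$ and let $\gamma=s_{k-1}$ be as above. Then $C(r)$ is a cofinal subset of $r$ of order type $\omega$. If $c=\gamma+\omega^b\cdot j$ and $c<r'<r$, then
\[
C(r')\cap[0,c]=C(r)\cap[0,c].
\]
\end{lemma}

\begin{proof}
The first claim is clear. The Cantor normal form of $r'$ consists of that of $\gamma$, then $j$ terms $\omega^b$, and then at least one further term. So its proper partial sums up to $c$ are exactly the elements of $C(r)\cap[0,c]$. Any element of $C(r')$ that is not a proper partial sum exceeds the last such sum, which is at least $c$.
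\end{proof}

For $v\in T$ and $y\in X$, define
\[
m(v,y)=\min\big\{c\in C(\rho_\eta(y)): y\notin d_\eta(A_v\cap\{\rho_\eta\geq c\})\big\},
\]
where $\min\varnothing=\infty$. We let $\pi_\xi(x)$ consist of $\pi_\eta(x)$, followed by the remaining indices that are $\xi$-null at $x$. The latter are arranged by increasing value of $m(v,x)$, with ties broken by the order of $T$.

Properties (P1) and (P2) are clear, and so is (P3) if $x$ is $\tau_\xi$-isolated. Assume then that $\rho_\xi(x)=b+1$. Put $r=\rho_\eta(x)$, so that $\ell r=b+1$.

By Lemma \ref{lem:BG}.\ref{plus}, a $\tau_\xi$-neighborhood basis at $x$ is given by the sets $V\cap\{\rho_\eta>\beta\}$, with $x\in V\in\tau_\eta$ and $\beta<r$. Since $C(r)$ is cofinal in $r$, it follows that
\begin{equation}\label{eq:null}
v\text{ is $\xi$-null at }x\iff m(v,x)<\infty.
\end{equation}
Choose $c^*=\gamma+\omega^b\cdot j$ as in Lemma \ref{lem:ladder}, so large that $m(v,x)\leq c^*$ for all $v$ that are $\xi$-null at $x$. There is a $\tau_\xi$-open set $N\ni x$ such that every $y\in N\setminus\{x\}$ satisfies:
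\begin{enumerate}
\item[(i)] $h(y)<h(x)$ and $c^*<\rho_\eta(y)<r$;
\item[(ii)] $\pi_\eta(y)=\pi_\eta(x)$;
\item[(iii)] every index that is $\xi$-null at $x$ is $\xi$-null at $y$;
\item[(iv)] for all $v\in T$ and $c\in C(r)\cap[0,c^*]$, the set $d_\eta(A_v\cap\{\rho_\eta\geq c\})$ contains $y$ if and only if it contains $x$.
\end{enumerate}
Here (ii) comes from \eqref{eq:equal}, and (iv) from finitely many instances of \eqref{eq:constant}.

We show that $\pi_\xi(x)\sqsubseteq\pi_\xi(y)$ for all $y\in N\setminus\{x\}$, by induction on $h(y)$.

Suppose that $\rho_\xi(y)$ is not a limit, so that $\pi_\xi(y)$ is given by the present rule. By (i) and Lemma \ref{lem:ladder}, the sets $C(\rho_\eta(y))$ and $C(r)$ agree up to $c^*$. By (iv) and \eqref{eq:null} we get $m(v,y)=m(v,x)\leq c^*$ if $v$ is $\xi$-null at $x$, and $m(v,y)>c^*$ otherwise. Together with (ii) and (iii), this shows that $\pi_\xi(y)$ begins with $\pi_\xi(x)$.

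Suppose that $\rho_\xi(y)$ is a limit. The points $z\in N$ with $h(z)<h(y)$ form a punctured neighborhood of $y$, and by the induction hypothesis they satisfy $\pi_\xi(x)\sqsubseteq\pi_\xi(z)$. The rule of Subsection \ref{sub:limitrank} then gives $\pi_\xi(x)\sqsubseteq\pi_\xi(y)$.

This proves (P3) and completes the proof of Theorem \ref{thm:lists}.\qed

\section{From local to global}\label{sec:global}

We now use the lists to transfer a finite model to $X$. The labelling below adapts Solovay's function \cite{Solovay}, in the polymodal form given by Beklemishev \cite{Bsimple}. Transfinite recursion on $h$ takes the place of the fixed point lemma.

\subsection{Finite models}

A \emph{J-frame} is a set $T$ with transitive irreflexive relations $R_0,\dots,R_n$ such that, for $i<j$,
\begin{itemize}
\item[(J1)] $uR_jv$ implies $R_i(u)=R_i(v)$;
\item[(J2)] $uR_iv$ and $vR_jw$ imply $uR_iw$.
\end{itemize}
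Here $R_i(u)$ is the set of $R_i$-successors of $u$. Beklemishev \cite{BKripke} introduced a sublogic $\mathsf J$ of $\glp_\omega$ and proved that every $\mathsf J$-consistent formula in the modalities $0,\dots,n$ holds at a node of some model on a finite J-frame; see also \cite[Section 6]{BG}. We use the following standard consequence.

\begin{lemma}\label{lem:finite}
Let $\phi$ be consistent, with modalities among $\lambda_0<\dots<\lambda_n$. There are a model on a finite J-frame $T$, in which $[\lambda_i]$ is interpreted by $R_i$, and a node $w_*$ such that:
\begin{enumerate}
\item $\phi$ holds at $w_*$;
\item\label{root} every other node belongs to some $R_i(w_*)$;
\item\label{mono} if $[\lambda_i]\psi$ is a subformula of $\phi$ and $i<j\leq n$, then $[\lambda_i]\psi\to[\lambda_j]\psi$ holds at every node.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the conjunction of the implications in Item \ref{mono}. It is a theorem, so $\phi\wedge M\wedge\bigwedge_i[\lambda_i]M$ is consistent. Renaming each $\lambda_i$ as $i$ gives a formula consistent with $\glp_\omega$, since increasing renamings of modalities preserve proofs. This formula is then $\mathsf J$-consistent, so it holds at a node $w_*$ of a finite model. By transitivity, (J1) and (J2), the set $\{w_*\}\cup\bigcup_iR_i(w_*)$ is closed under all the relations. Restrict the model to this set.
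\end{proof}

\subsection{The labelling}

Fix $\phi$, $T$ and $w_*$ as in Lemma \ref{lem:finite}, and a $\tau_0$-open set $I\subseteq X$. We define $f\colon I\to T$ by recursion on $h$, and we write $A_v=f^{-1}(v)$.

Let $x\in I$. By (P4), the lists $\pi_\xi(x)$ for the family $\la A_v\ra$ are determined by the values of $f$ that are already defined. Put $w_{-1}(x)=w_*$. For $i=0,\dots,n$, start at the node $w_{i-1}(x)$ and read the list $\pi_{\lambda_i}(x)$ from left to right. Whenever the entry being read is an $R_i$-successor of the current node, move to that entry. Let $w_i(x)$ be the node reached at the end of the list. Finally, put $f(x)=w_n(x)$.

By (J1), moves along later relations do not change the set of $R_i$-successors. Thus
\begin{equation}\label{eq:same}
R_i(f(x))=R_i(w_i(x)).
\end{equation}
We call $x\in I$ \emph{early} if there is no $y\in I$ with $h(y)<h(x)$ and $f(y)=w_*$. If $x$ is early, then so are all points $0$-near $x$.

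\begin{lemma}\label{lem:forthback}
Let $x\in I$ and $i\leq n$.
\begin{enumerate}
\item\label{forth} If $f(x)R_iv$, then $x\in d_{\lambda_i}A_v$.
\item\label{back} If $x$ is early, then $f(y)\in\bigcup_{j\geq i}R_j(w_i(x))$ for $y$ $\lambda_i$-near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{eq:same} we have $w_i(x)R_iv$. Suppose that $x\notin d_{\lambda_i}A_v$, so that $v$ occurs in $\pi_{\lambda_i}(x)$. When $v$ is read, the current node is $w_i(x)$ or an $R_i$-predecessor of it. By transitivity we move to $v$. Hence $v=w_i(x)$ or $vR_iw_i(x)$. In either case $vR_iv$, which is impossible.

2. By \eqref{eq:equal} and (P3), the points $y$ $\lambda_i$-near $x$ satisfy
\[
\pi_{\lambda_j}(y)=\pi_{\lambda_j}(x)\ \text{ for }j<i,\qquad \pi_{\lambda_i}(x)\sqsubseteq\pi_{\lambda_i}(y).
\]
So the computation of $f(y)$ passes through $w_i(x)$, and afterwards it moves only along relations $R_j$ with $j\geq i$, in weakly increasing order of $j$. By transitivity and (J2), either $f(y)=w_i(x)$ or $f(y)\in R_j(w_i(x))$ for some $j\geq i$.

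It remains to exclude $f(y)=w_i(x)$ for $y$ $\lambda_i$-near $x$. If $w_i(x)=w_*$, this follows from the assumption that $x$ is early. Otherwise $w_i(x)$ is an entry of $\pi_{\lambda_j}(x)$ for some $j\leq i$. It is then $\lambda_i$-null at $x$, which is exactly what we need.
\end{proof}

We make a variable true at $x\in I$ if it holds at $f(x)$, and false outside $I$.

\begin{theorem}\label{thm:truth}
Let $x\in I$ be early.
\begin{enumerate}
\item\label{truth} A subformula of $\phi$ is true at $x$ if and only if it holds at $f(x)$.
\item\label{bound} $\rho_{\lambda_n}(x)<|T|$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We use induction on the subformula, for all early points at once. The only case to consider is $[\lambda_i]\psi$.

Suppose that it fails at $f(x)$. Then $\psi$ fails at some $v\in R_i(f(x))$, and $x\in d_{\lambda_i}A_v$ by Lemma \ref{lem:forthback}.\ref{forth}. The points close to $x$ are early, so $[\lambda_i]\psi$ is false at $x$ by the induction hypothesis.

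Suppose that it holds at $f(x)$. By \eqref{eq:same} it holds at $w_i(x)$, and by Lemma \ref{lem:finite}.\ref{mono} so does $[\lambda_j]\psi$ for every $j\geq i$. By Lemma \ref{lem:forthback}.\ref{back}, $\psi$ holds at $f(y)$ for $y$ $\lambda_i$-near $x$. So $[\lambda_i]\psi$ is true at $x$.

2. By Lemma \ref{lem:forthback}.\ref{back} with $i=n$, we have $f(x)R_nf(y)$ for $y$ $\lambda_n$-near $x$. For such $y$, the set $R_n(f(y))$ is a proper subset of $R_n(f(x))$. Induction on $h(x)$ and (R2) now give $\rho_{\lambda_n}(x)\leq|R_n(f(x))|<|T|$.
\end{proof}

\section{Completeness}\label{sec:completeness}

We are ready to prove the two items of Theorem \ref{thm:main}. Soundness holds because BG-polytopologies are \glp-spaces.

\begin{theorem}\label{thm:complete}
For $\Lambda>0$, the logic $\glp_\Lambda$ is complete for $X$ if and only if $\hgt(X)\geq e^{1+\Lambda}1$.
\end{theorem}

\begin{proof}
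Assume that $\hgt(X)\geq e^{1+\Lambda}1$. Let $\phi$ be consistent, with modalities among $\lambda_0<\dots<\lambda_n<\Lambda$. Carry out the construction of Section \ref{sec:global} with $I=X$.

By Lemma \ref{lem:sup} there is a point $z$ with $h(z)=e^{1+\lambda_n}|T|$. Theorem \ref{thm:ranks} gives $\rho_{\lambda_n}(z)=|T|$, so $z$ is not early by Theorem \ref{thm:truth}.\ref{bound}. Hence $f$ takes the value $w_*$. Choose $x$ with $f(x)=w_*$ and $h(x)$ minimal. Then $x$ is early, and $\phi$ is true at $x$ by Theorem \ref{thm:truth}.\ref{truth}.

Conversely, let $\mu<\Lambda$ and $k<\omega$. The formula $\la\mu\ra^k\top$ is true exactly at the points with $\rho_\mu\geq k$. It is consistent, since it is satisfied over any base of height greater than $e^{1+\mu}k$. If $\glp_\Lambda$ is complete for $X$, this formula is true at some $x\in X$. Then $h(x)\geq e^{1+\mu}k$ by Lemma \ref{lem:hyper}.\ref{adjoint}. By Lemma \ref{lem:sup} we conclude that $\hgt(X)\geq e^{1+\Lambda}1$.
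\end{proof}

Taking for $X$ the ordinal $e^{1+\Lambda}1$ gives the last assertion of Theorem \ref{thm:main}. Next we show that the rank sequence of a point determines which formulas can hold there.

\begin{theorem}\label{thm:point}
Let $\rho_0(x)=r$. A formula $\phi$ is satisfiable at $x$ if and only if $\phi\wedge W_r\wedge[0]\neg W_r$ is consistent.
\end{theorem}

\begin{proof}
The forward direction follows from soundness and Corollary \ref{cor:atom}.

For the converse, apply Lemma \ref{lem:finite} to $\phi\wedge W_r\wedge[0]\neg W_r$. Here $\lambda_0=0$. By Items \ref{root} and \ref{mono} of that lemma, $w_*$ is the only node at which $W_r$ holds.

If $h(x)=0$, put $I=\{x\}$. Otherwise write $h(x)=\gamma+\omega^r$ and put
\[
I=\{x\}\cup\{y:\gamma<h(y)<h(x)\}.
\]
This set is $\tau_0$-open. Each $y\in I\setminus\{x\}$ has $\rho_0(y)=\ell h(y)<r$, so $W_r$ is false at $y$. Let $f\colon I\to T$ be the labelling of Section \ref{sec:global}.

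We claim that $x$ is early. If not, take $y\in I$ with $f(y)=w_*$ and $h(y)$ minimal. Then $y\neq x$ and $y$ is early. By Theorem \ref{thm:truth}.\ref{truth}, $W_r$ is true at $y$, a contradiction.

So Theorem \ref{thm:truth}.\ref{truth} applies to $x$. Since $W_r$ is true at $x$, it holds at $f(x)$, whence $f(x)=w_*$. Therefore $\phi$ is true at $x$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. It follows that the logic of a BG-polytopology does not depend on the maximal extensions chosen. In fact, it is axiomatized by the negation of a single worm.

\begin{cor}
Let $s$ be the least ordinal that is not a value of $\rho_0$. A formula $\phi$ is valid in $X$ if and only if
\[
\glp\vdash(\neg W_s\wedge[0]\neg W_s)\to\phi.
\]
\end{cor}

\begin{proof}
The values of $\rho_0$ are the ordinals below $s$, so the antecedent is valid in $X$ by Corollary \ref{cor:atom}. This gives one direction.

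Suppose that $\neg\phi\wedge\neg W_s\wedge[0]\neg W_s$ is consistent. By Theorem \ref{thm:complete} it is true at a point $y$ of some BG-polytopology. Let $r$ be the $\tau_0$-rank of $y$, so that $W_r\wedge[0]\neg W_r$ is true at $y$. If $r\geq s$, then $W_r$ provably implies $W_s\vee\la0\ra W_s$ by Theorem \ref{thm:FJ}.\ref{iso}, which is impossible. Hence $r<s$. As $\neg\phi\wedge W_r\wedge[0]\neg W_r$ is consistent, Theorem \ref{thm:point} shows that $\neg\phi$ is satisfiable in $X$.
\end{proof}

\section{The class-size logic and strong completeness}\label{sec:revisited}

In this final section we draw two further consequences. Since Theorem \ref{thm:complete} holds for every BG-polytopology, we are free to choose these coherently.

\begin{cor}\label{cor:class}
Assume global choice. There is a polytopology on the class of all ordinals in which each ordinal $\Theta>0$ is open and carries a BG-polytopology. The class-size logic \glp\ is sound and complete for it.
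\end{cor}

\begin{proof}
We build the topologies by recursion on $\Theta$. Given a BG-polytopology over $\Theta$, we define one over $\Theta+1$ by recursion on $\xi$, so that it induces the given topologies on the open set $\Theta$.

At stage $\xi$, the new $\tau_\xi^-$ induces the old $\tau_\xi^-$ on $\Theta$. Add to it all the old $\tau_\xi$-open subsets of $\Theta$. This changes no ranks, and it changes neither the neighborhoods of the new point nor those of the points of non-limit rank. So we have a limit extension of $\tau_\xi^-$. Let the new $\tau_\xi$ be a limit-maximal limit extension of it. On $\Theta$ this induces a limit extension of the old $\tau_\xi$, which by maximality is the old $\tau_\xi$ itself.

At limit $\Theta$, take the topologies generated by the earlier ones. They are limit-maximal, since a limit extension induces a limit extension on each of the earlier open subspaces. So they again form a BG-polytopology.

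Truth at a point depends only on an open initial segment containing it. Soundness and completeness thus follow from Theorem \ref{thm:main}.
\end{proof}

Our last result extends Shamkanov's strong completeness theorem for $\glp_\omega$ \cite{Sham} to all $\Lambda$. It follows from Theorem \ref{thm:complete} by Shehtman's ultrabouquet construction \cite{Shehtman}.

\begin{cor}
Every consistent set $\Gamma$ of formulas, with any number of modalities and variables, is true at a point of some \glp-space under some valuation.
\end{cor}

\begin{proof}
For each finite $\Delta\subseteq\Gamma$, choose a \glp-space $X_\Delta$ with a valuation and a point $x_\Delta$ satisfying $\Delta$. Take an ultrafilter on the set of these $\Delta$ such that each formula of $\Gamma$ belongs to almost all $\Delta$.

Let $Y$ be the disjoint union of the $X_\Delta$, together with a new point $*$. Declare $O\subseteq Y$ to be $\tau_\xi$-open if each $O\cap X_\Delta$ is $\tau_\xi$-open and, in case $*\in O$, the set $O$ contains a punctured $\tau_\xi$-neighborhood of $x_\Delta$ for almost all $\Delta$. These topologies are scattered and increase with $\xi$.

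In a scattered space, every punctured neighborhood contains an open one. It follows that
\[
*\in d_\xi A\iff x_\Delta\in d_\xi A\ \text{ for almost all }\Delta.
\]
Hence $d_\xi A$ is $\tau_\zeta$-open for $\zeta>\xi$, and $Y$ is a \glp-space.

Make a variable true at $*$ if it is true at almost all $x_\Delta$. By induction on formulas, the same equivalence holds for every formula. So $\Gamma$ is true at $*$.
\end{proof}

\end{document}
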